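\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LGB}{L_{\text{\tiny GB}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large {\bf Smooth and Linearly Stable Cosmological Time Crystals\\[4pt]
from Four-Dimensional Gauss-Bonnet Gravity}}

\vspace{40pt}

\underline{ABSTRACT}
\end{center}

We construct analytic, exactly periodic, closed universes in four-dimensional Gauss-Bonnet gravity with a generalized conformal scalar. The ratio of the largest to the smallest scale factor can be prescribed at will. No cosmological constant is needed, and the matter obeys the null, weak, dominant and strong energy conditions. We derive the complete linearized system and find the sharp condition on the couplings for these solutions to be free of ghosts and gradient instabilities. We then prove that all scalar, vector and tensor modes with multipole $\ell\ge1$ stay uniformly bounded through infinitely many cycles, provided one matter parameter avoids a resonant set of exponentially small measure. On that set they stay bounded for exponentially many cycles. The stability theorem also holds for the minimal Gauss-Bonnet action, with matter obeying the null energy condition.

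\thispagestyle{empty}
\pagebreak
\tableofcontents

\section{Introduction}

A time crystal is a system that moves periodically in a state where one would expect it to be at rest \cite{wil}. In cosmology the idea has been realized by scalar fields on limit cycles in an expanding universe \cite{bhw}, whose gradient instabilities can be cured by further operators \cite{em}. A stronger version asks that the geometry itself be periodic. Such a universe was obtained in Einstein cubic gravity \cite{cubic}, where the expansion rate reverses abruptly at a minimal size.

Khodabakhshi, Shojai and L\"u \cite{ksl} showed that the same mechanism operates in four-dimensional Gauss-Bonnet (4D-GB) gravity \cite{gl,lp}. With a negative coupling they found flat wall-bounce universes whose matter obeys the null energy condition (NEC), and with a negative cosmological constant these become cyclic. Two difficulties remain. The curvature has a $\delta$-function singularity at every bounce. Also, stability was tested only through the sound speed of an effective fluid, which does not determine the behavior of the gravitational modes. Smooth flat and open solutions face no-go theorems in the Horndeski class \cite{kob,ak}, to which 4D-GB gravity belongs. This points to closed universes, as does the recent analysis of geodesic completeness in \cite{be}.

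The closest earlier work on stable closed cycles is the simple harmonic universe of Einstein gravity \cite{shu1,shu2}. It needs a negative cosmological constant and a solid that violates the strong energy condition (SEC). In \cite{shu2}, cosmic strings nearly cancel the spatial curvature, which makes the oscillation slow and allows large bounces. The resonance bands of a single Hill equation are then estimated and removed from the parameter space. We borrow both of these ideas. The coupled shear and isocurvature modes were not worked out there, and an unstable $\ell=1$ mode was projected out by an orbifold. It is also known that conformal scalars \cite{conf} or ghost fields \cite{bt} can drive a bounce by acting as radiation of negative energy. The difficulty is to obtain this repulsion without an instability.

In this paper we use a positive Gauss-Bonnet coupling, closed slices, and the two further couplings that preserve the conformal invariance of the scalar equation \cite{fer}. We obtain time crystals that improve on those of \cite{ksl} in three ways.
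\begin{enumerate}
\item The metric is analytic and geodesically complete, for any prescribed expansion ratio.
\item The matter obeys the strong and dominant energy conditions as well as the NEC. The cosmological constant can be zero or positive.
\item Linear stability is proved for the full coupled system on $S^3$, with no mode projected out and with a bound uniform in time and multipole.
\end{enumerate}
The second and third points also go beyond \cite{shu1,shu2}. To our knowledge, no cyclic universe with all three properties was known.

In section 2 we write the field equations in terms of two conformally related metrics. In section 3 we construct the periodic solutions and derive their perturbation equations and kinetic matrix. Section 4 gives explicit examples. In section 5 we determine the allowed couplings and prove the stability theorem. We conclude in section 6.

\section{The Model and its Field Equations}

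We set $8\pi G=1$ and consider the action
\begin{equation}\label{action}
S=\frac12\int d^4x\sqrt{-g}\,\Big[R+\alpha \LGB^{\text{\tiny(4)}}+\beta e^{-2\phi}\big(R+6(\nabla\phi)^2\big)-6\gamma e^{-4\phi}\Big]+S_m ,
\end{equation}
where
\begin{equation}
\LGB^{\text{\tiny(4)}}=\phi \LGB+4G^{ab}\nabla_a\phi\nabla_b\phi-4\Box\phi(\nabla\phi)^2+2(\nabla\phi)^4
\end{equation}
and $\LGB=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}$. This is the theory of \cite{fer}, with the signs of $\phi$ and $\beta$ reversed. For $\beta=\gamma=0$ it is the minimal action used in \cite{ksl}, where $\alpha$ is called $k\lambda$. We take $\alpha>0$, and either $\beta,\gamma>0$ or $\beta=\gamma=0$. We define
\begin{equation}
\sigma=\frac{\beta^2}{2\gamma},\qquad b=2\alpha-\sigma ,
\end{equation}
with $\sigma=0$ in the minimal case.

Let $g_s=e^{-2s\phi}g$ and $\tilde g=g_1$. Up to a divergence, the $\beta$ and $\gamma$ terms equal $\sqrt{-\tilde g}\,(\beta\tilde R-6\gamma)$. Eq.~(13) of \cite{fer} states that
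\begin{equation}\label{hom}
\int d^4x\sqrt{-g}\,\LGB^{\text{\tiny(4)}}=\int_0^1ds\int d^4x\sqrt{-g_s}\;\phi\,\LGB[g_s].
\end{equation}
In terms of the Weyl tensor $W$ and the Schouten tensor $P_{ab}=\frac12(R_{ab}-\frac16Rg_{ab})$, we define
\begin{equation}\label{Q}
Q^a{}_b=-4W^{ac}{}_{bd}P^d_c-2\,\delta^{acd}_{bef}P^e_cP^f_d-\tfrac18\,\delta^a_b\,W_{cdef}W^{cdef}.
\end{equation}
This kind of decomposition of the Gauss-Bonnet tensor is discussed in \cite{gst}. The density $\sqrt{-g}\,Q^a{}_b$ changes along $g_s$ only through $dP_{ab}/ds=\nabla_a\nabla_b\phi$. Splitting the Riemann tensor into $W$ and $P$, we therefore have
\begin{equation}
\frac{d}{ds}\Big(\sqrt{-g}\,Q^a{}_b\Big)=-\sqrt{-g}\;\delta^{acde}_{bfgh}R^{fg}{}_{cd}\nabla^h\nabla_e\phi ,
\end{equation}
with everything evaluated on $g_s$. The right side is minus the standard metric variation of $\int\sqrt{-g}\,\phi\LGB$. Integrating over $s$ and using (\ref{hom}), we obtain the metric equations
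\begin{equation}\label{fe}
G^a{}_b+\alpha Q^a{}_b=T^a{}_b+\cT^a{}_b,\qquad
\cT^a{}_b=e^{-4\phi}\big(\alpha\tilde Q^a{}_b-\beta\tilde G^a{}_b-3\gamma\delta^a_b\big).
\end{equation}
Since $Q^a{}_a=-\frac12\LGB$, the scalar equation is $\cT^a{}_a=0$.

By the Bianchi identity $\nabla_aW^{ac}{}_{bd}=\nabla_bP^c_d-\nabla_dP^c_b$, the terms of the form $P\,\nabla W$ cancel in $\nabla_aQ^a{}_b$, and what remains is quadratic in $W$. Hence $Q$ and $\cT$ are separately conserved on a Friedmann-Lema\^itre-Robertson-Walker (FLRW) background and to first order around it.

A cyclic closed universe cannot be supported by a stable barotropic fluid in Einstein gravity \cite{ks}, and the usual remedy is shear rigidity \cite{bs,shu1}. We take the matter to be a single elastic medium, described by a map $X$ from spacetime to the unit three-sphere, with
\begin{equation}\label{matter}
S_m=-\int d^4x\sqrt{-g}\,\Big[\mu\,g^{ab}\partial_aX\cdot\partial_bX+U(n)\Big].
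\end{equation}
Here $n^2=\det(g^{ab}\partial_aX^I\partial_bX^J)$ in an orthonormal frame on the target, so $n$ is the number density. The first term is the $O(4)$ sigma model, familiar from the one-texture universe \cite{tex}. The function $U$ plays the role of the general potential $V(a)$ of \cite{ksl}. With $u^a$ the velocity of the medium,
\begin{equation}\label{T}
T_{ab}=2\mu\,\partial_aX\cdot\partial_bX+nU'u_au_b+\big(nU'-U-\mu(\partial X)^2\big)g_{ab}.
\end{equation}

We work with the closed FLRW metric
\begin{equation}
ds^2=a(\eta)^2\big(-d\eta^2+d\Omega_3^2\big),\qquad \cH=a'/a,
\end{equation}
where a prime on a field denotes $d/d\eta$. By $SO(4)$ symmetry, the identity map of $S^3$ solves the matter equations. It has $n=a^{-3}$, $\rho=3\mu/a^2+U$ and $p=-\mu/a^2+nU'-U$. We will need
\begin{equation}
h\equiv a^4(\rho+p)=2\mu a^2+a^4nU',\qquad
f\equiv a^4n\frac{dp}{dn}=-\tfrac23\mu a^2+a^4n^2U''.
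\end{equation}

The metric $\tilde g$ is also FLRW, with $\tilde a=ae^{-\phi}$. Since $\cT$ is traceless and conserved, its energy density is $3E/a^4$ with constant $E$. The time-time component of (\ref{fe}) gives
\begin{align}
E&=\alpha(1+\tilde\cH^2)^2-\beta\tilde a^2(1+\tilde\cH^2)+\gamma\tilde a^4,\label{E}\\
a^2(1+\cH^2)+\alpha(1+\cH^2)^2&=\tfrac13a^4\rho+E.\label{fr}
\end{align}
The acceleration equation is
\begin{equation}\label{ray}
2\cA\,(1+\cH^2-\cH')=h+4E,\qquad \cA\equiv a^2+2\alpha(1+\cH^2).
\end{equation}
At a turning point these combine into
\begin{equation}\label{turn}
2\cA\,\cH'=-\tfrac13a^4(\rho+3p)+2(\alpha-E).
\end{equation}
A bounce with $\rho+3p>0$ therefore requires $E<\alpha$. The minimal action has $E\ge\alpha$, and this is why we include $\beta$ and $\gamma$.

\section{Periodic Solutions and Hamiltonian Analysis}

\subsection{The background}

For $\beta,\gamma>0$ the scalar equation is solved by the constant $\tilde a^2=\tilde a_0^2\equiv\beta/(2\gamma)$. For $\beta=\gamma=0$ it is solved by any constant $\tilde a_0$. In both cases
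\begin{equation}\label{ground}
\phi=\ln(a/\tilde a_0),\qquad \beta\tilde a_0^2=\sigma,\qquad E=b/2 .
\end{equation}
For $b>0$ this is a local ground state of the scalar sector, because (\ref{E}) can be written as
\begin{equation}\label{Emin}
E=\tfrac12b+\gamma(\tilde a^2-\tilde a_0^2)^2+(2\alpha-\beta\tilde a^2)\tilde\cH^2+\alpha\tilde\cH^4 .
\end{equation}

We keep the gravitational couplings fixed and choose the matter parameters as
\begin{equation}\label{scale}
\mu=1-\eps^2,\qquad U(n)=\eps^4\,U_0(n/\eps^3),\qquad 0<\eps<1,
\end{equation}
with $U_0$ real analytic. In terms of $r=\eps a$ and $y=\cH/\eps$, the Friedmann equation (\ref{fr}) becomes
\begin{equation}\label{level}
(r^2+2\eps^2\alpha)\,y^2+\eps^4\alpha\,y^4=v(r),\qquad
v(r)\equiv\tfrac13r^4U_0(r^{-3})-r^2-\tfrac12\sigma .
\end{equation}
Our only assumption on $U_0$ is that
\begin{equation}\label{well}
v>0\ \text{ on an interval } (r_-,r_+),\ \ r_->0,\ \text{ with simple zeros at } r_\pm .
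\end{equation}
The evolution equations are
\begin{equation}\label{flow}
r'=\eps\,ry,\qquad y'=\eps\,\frac{r\,dv/dr-2r^2y^2}{2(r^2+2\eps^2\alpha+2\eps^4\alpha y^2)} .
\end{equation}
For $r_-\le r\le r_+$, Eq.~(\ref{level}) defines a closed curve that contains no fixed point of (\ref{flow}). The solution is therefore periodic, with $a_\pm=r_\pm/\eps$. The geometry keeps moving although the scalar sector is in its ground state, and in this sense it is a time crystal. Since $a$ is bounded above and away from zero, $dt/d(\text{affine parameter})$ is bounded on every geodesic, and the spacetime is geodesically complete.

Write the conformal period as $T(\eps)/\eps$, and set $\tau=2\pi\eps\eta/T(\eps)$ with $\tau=0$ at a bounce. In the time $\eps\eta$, the flow (\ref{flow}) is analytic in $\eps$, including at $\eps=0$. So $T$, $r$ and $y$ are analytic in $(\tau,\eps)$, with $r$ even and $y$ odd in $\tau$.

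These solutions are orbitally stable against homogeneous isotropic perturbations, even nonlinearly, when $b>0$. For $\gamma>0$, conservation of (\ref{Emin}) keeps $(\tilde a,\tilde\cH)$ near its minimum. For $\beta=\gamma=0$, $\tilde\cH$ is constant and $\phi$ enters the equations only through its derivatives. In either case $v$ shifts by a small constant, so the metric moves to a nearby periodic orbit. This settles the multipole $\ell=0$.

\subsection{Linear perturbations}

We write
\begin{equation}
ds^2=a^2\Big[-(1+2\Phi)d\eta^2+2V_i\,d\eta\,dx^i+\big((1-2\Psi)\Omega_{ij}+\chi_{ij}\big)dx^idx^j\Big],
\end{equation}
with $V_i$ transverse and $\chi_{ij}$ transverse and traceless. The medium is displaced as $X^i=x^i-\nabla^i\xi-\xi^i$, with $\xi^i$ transverse. We expand in harmonics on $S^3$ and define
\begin{equation}
k^2=\ell(\ell+2),\qquad \kappa=k^2-3,\qquad D_{ij}=\nabla_i\nabla_j-\tfrac13\Omega_{ij}\nabla^2 .
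\end{equation}
Then $-\nabla^2=k^2$ on scalars, $-\nabla^2-2=\kappa$ on vectors ($\ell\ge1$), and $-\nabla^2+2=k^2$ on tensors ($\ell\ge2$). Perturbation equations for the minimal action with spatial curvature also appear in \cite{zan}.

The background Schouten tensor has the spatial eigenvalue $(1+\cH^2)/(2a^2)$ and the temporal eigenvalue $(2\cH'-1-\cH^2)/(2a^2)$. Linearizing (\ref{Q}) gives
\begin{align}
a^2\delta Q^0{}_b&=2(1+\cH^2)\,\delta G^0{}_b,\nonumber\\
a^4\delta Q^i{}_j\big|_{\rm TF}&=2\cH'a^2\delta G^i{}_j\big|_{\rm TF}+4(\cH'-1-\cH^2)\,\mathsf E^i{}_j,
\end{align}
where TF denotes the trace-free part. For scalar and tensor modes the electric Weyl tensor is $\mathsf E_{ij}=\frac12D_{ij}(\Phi+\Psi)-\frac14(\chi''_{ij}-k^2\chi_{ij})$. Inserting the standard expressions for $\delta G^a{}_b$ \cite{kodama}, we find
\begin{align}
a^4\delta(G+\alpha Q)^0{}_0&=2\cA\big[\kappa\Psi+3\cH(\Psi'+\cH\Phi)\big],\nonumber\\
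a^4\delta(G+\alpha Q)^0{}_i&=-2\cA\,\partial_i(\Psi'+\cH\Phi)-\tfrac12\cA\kappa V_i,\label{lin}\\
a^4\delta(G+\alpha Q)^i{}_j\big|_{\rm TF}&=D^i{}_j(\cF\Psi-\cA\Phi)+\tfrac12\big[(\cA\chi'^{\,i}{}_j)'+\cF k^2\chi^i{}_j\big],\nonumber
\end{align}
with $\cF=a^2+2\alpha(2\cH'-1-\cH^2)$. The vector part of the last line is omitted, since it follows from conservation.

The same formulas give $\tilde a^4\delta(\alpha\tilde Q-\beta\tilde G)$ after the replacements
\begin{equation}\label{repl}
\cH\to0,\quad \cA\to b,\quad \cF\to-(b+2\sigma),\quad \Psi\to-\zeta,\quad \Phi\to\Phi+\Psi+\zeta ,
\end{equation}
where $\zeta\equiv-\Psi-\delta\phi$. It is convenient to define
\begin{equation}
\cG=\cA-b=a^2+\sigma+2\alpha\cH^2,\qquad
c_T^2=\frac{\cF+b+2\sigma}{\cG}=1+\frac{4\alpha(\cH'-\cH^2)}{\cG}.
\end{equation}

\paragraph{Tensor modes.} Eq.~(\ref{T}) gives $a^4\delta T^i{}_j=-2\mu a^2\chi^i{}_j$, so that
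\begin{equation}\label{tens}
(\cG\chi')'+(\cG c_T^2k^2+4\mu a^2)\chi=0 .
\end{equation}

\paragraph{Vector modes.} The momentum of the medium is $J_i=a^4\delta T^0{}_i=h(\xi_i'+V_i)$, and its stress is $-4\mu a^2\nabla_{(i}\xi_{j)}$. The momentum constraint reads $-\frac12\cG\kappa V_i=J_i$. Combining it with momentum conservation, we have for $\ell\ge2$
\begin{equation}\label{vec}
\xi_i'=\Big(\frac1h+\frac{2}{\cG\kappa}\Big)J_i,\qquad J_i'=-2\mu a^2\kappa\,\xi_i .
\end{equation}
For $\ell=1$ the constraint gives $J_i=0$. The mode is then a time-dependent rotation of $S^3$, which is pure gauge.

\paragraph{Scalar modes.} Consider any conserved tensor with $a^4\delta T^0{}_i=\partial_iJ$ and $a^4\delta T^i{}_j=\varpi\,\delta^i_j+D^i{}_j\Pi$. It obeys
\begin{equation}\label{euler}
J'+a^4(\rho+p)\Phi+\varpi-\tfrac23\kappa\Pi=0 .
\end{equation}
Let $\Delta=3\Psi+k^2\xi$ and $\tilde\Delta=3\Psi+k^2\zeta$. From (\ref{T}), (\ref{lin}) and (\ref{repl}), the two sources in (\ref{fe}) are
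\begin{equation}
\begin{array}{c|ccccc}
 & a^4(\rho+p) & a^4\delta\rho & \varpi & J & \Pi\\ \hline
T & h & h\Delta & f\Delta & h\xi' & -4\mu a^2\xi\\
\cT & 2b & 2b\tilde\Delta & \frac23b\tilde\Delta & 2b\zeta' & 2\sigma\zeta-b(\Phi+\Psi)
\end{array}
\end{equation}
In the second row, $\delta\rho$ includes the variation of the factor $e^{-4\phi}$, and $\varpi$ follows from $\cT^a{}_a=0$. The scalar field thus behaves as radiation with displacement potential $\zeta$.

The momentum constraint is
\begin{equation}\label{mom}
2\cA(\Psi'+\cH\Phi)=-(h\xi'+2b\zeta').
\end{equation}
With its help, the time-time and trace-free equations determine both potentials algebraically:
\begin{align}
N\Psi&=-k^2(h\xi+2b\zeta)+3\cH(h\xi'+2b\zeta'),\qquad N\equiv2\cA\kappa+3h+6b,\label{Psi}\\
\cG\Phi&=\cG c_T^2\Psi+4\mu a^2\xi-2\sigma(\zeta+\Psi).\label{Phi}
\end{align}
For $b\neq0$, the two equations (\ref{euler}) become
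\begin{align}
&(h\xi')'+h\Phi+f(3\Psi+k^2\xi)+\tfrac83\mu a^2\kappa\,\xi=0,\label{xi}\\
&\zeta''+\Big(\frac{k^2}{3}-\frac{2\sigma\kappa}{3b}\Big)\zeta+\frac{k^2}{3}(\Phi+\Psi)=0.\label{zeta}
\end{align}
For $\ell\ge2$ the gauge is completely fixed, and (\ref{Psi})--(\ref{zeta}) form a closed system for $(\xi,\zeta)$. No coefficient is singular at $\cH=0$.

For $\ell=1$, $D_{ij}$ annihilates the harmonics and (\ref{Phi}) is absent. One gauge function remains, and we use it to set $\xi=0$. Then (\ref{xi}) gives $\Phi=-3f\Psi/h$, and (\ref{Psi}) and (\ref{zeta}) reduce to
\begin{equation}\label{dip}
\zeta''+\zeta=\frac{2b\,(h-3f)}{h\,(h+2b)}\,(\zeta-\cH\zeta').
\end{equation}

\subsection{Kinetic matrix and sound speeds}

The quadratic Lagrangian of a scalar mode is fixed, up to a total derivative, by the linearized equations. It is
\begin{align}
L_2={}&-3\cA(\Psi'+\cH\Phi)^2+\kappa\Psi(\cF\Psi-2\cA\Phi)\nonumber\\
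&+3b\zeta'^2-2b\Phi\tilde\Delta-b(3\Psi^2+2k^2\Psi\zeta+k^2\zeta^2)+2\sigma\kappa\zeta^2\nonumber\\
&+\tfrac12hk^2\xi'^2-h\Phi\Delta-\tfrac12f\Delta^2-\tfrac43\mu a^2k^2\kappa\,\xi^2 .
\end{align}
Indeed, varying $\Phi$, $\xi$ and $\zeta$ gives the time-time equation, (\ref{xi}) and (\ref{zeta}). Varying $\Psi$ gives the spatial trace of (\ref{fe}) plus $a^4\cT^a{}_a$, where the geometric pressure is obtained by applying (\ref{euler}) to (\ref{lin}).

By (\ref{mom}), the momentum conjugate to $\Psi$ is $3(h\xi'+2b\zeta')$. The symplectic form is therefore
\begin{equation}
hk^2\,d\xi'\wedge d\xi+6b\,d\zeta'\wedge d\zeta+3\,(h\,d\xi'+2b\,d\zeta')\wedge d\Psi .
\end{equation}
Substituting (\ref{Psi}), it takes the form $K_{IJ}\,dq'^I\wedge dq^J$ with $q=(\xi,\zeta)$ and
\begin{equation}
K=\begin{pmatrix}hk^2&0\\0&6b\end{pmatrix}-\frac{3k^2}{N}\begin{pmatrix}h^2&2bh\\2bh&4b^2\end{pmatrix}.
\end{equation}
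The reduced Hamiltonian has the kinetic term $\frac12p\,K^{-1}p$. We find
\begin{equation}\label{det}
K_{11}=\frac{hk^2(2\cA\kappa+6b)}{N},\qquad \det K=\frac{12\,b\,h\,k^2\kappa\,\cG}{N}.
\end{equation}
For $\ell=1$ the single kinetic coefficient is $K_{22}=6bh/(h+2b)$. The vector and tensor kinetic terms in (\ref{vec}) and (\ref{tens}) are positive when $h$ and $\cG$ are. Since $\cG>0$ always, there is no ghost at any wavelength if $h>0$ and $b>0$.

As $k\to\infty$, the potentials drop out of (\ref{xi}), and the scalar system becomes triangular. The part of $\Phi+\Psi$ proportional to $\zeta$ tends to $-[(1+c_T^2)b+2\sigma]\zeta/\cA$. Besides $c_T^2$, the squared speeds of the shear, compression and scalar-field waves are then
\begin{equation}\label{speeds}
c_V^2=\frac{2\mu a^2}{h},\qquad c_L^2=\frac{2\mu a^2+a^4n^2U''}{h},\qquad
c_\phi^2=\frac{b-2\sigma}{3b}-\frac{(1+c_T^2)b+2\sigma}{3\cA}.
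\end{equation}
As a check, for $h=0$ the short-wavelength limit of $K_{22}$ and the speed $c_\phi^2$ agree with Eqs.~(49) and (50) of \cite{ak}. In the notation of that paper, $\Theta=\cA\cH/a^3$ and $\Sigma=-3\cA\cH^2/a^4$ here.

\section{Explicit Examples}

\paragraph{All energy conditions, with no cosmological constant.}
Let $\beta,\gamma>0$, and choose any ratio $Z>1$. We set
\begin{equation}
r_-=\sqrt{\frac{\sigma}{2Z}},\qquad r_+=Zr_-,\qquad U_0=3(r_++r_-)\,n ,
\end{equation}
so that $U$ is simply the rest-mass density of the medium. Then $v=(r-r_-)(r_+-r)$, and (\ref{well}) holds. With $M=\eps(r_++r_-)$, the matter has
\begin{equation}
\rho=\frac{3\mu}{a^2}+\frac{3M}{a^3},\qquad p=-\frac{\mu}{a^2}.
\end{equation}
Thus $\rho>|p|$ and $\rho+3p>0$, and all four energy conditions hold strictly. Its sound speeds obey $0<c_L^2=c_V^2<1$. The scale factor has $a_+/a_-=Z$ exactly, and
\begin{equation}
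\eps a=\tfrac12(r_++r_-)-\tfrac12(r_+-r_-)\cos\tau+O(\eps^2),\qquad T=2\pi+O(\eps^2).
\end{equation}
The repulsion comes from the term $\sigma>0$ in $v$, or equivalently from $E<\alpha$ in (\ref{turn}). For $\alpha=0$ we would have $b=-\sigma$, and the scalar would be a ghost. The Gauss-Bonnet term changes $b$ to $2\alpha-\sigma$. It removes the ghost while leaving $v$, and hence both turning points, unchanged.

For a concrete case, take $\alpha\gamma=\beta^2$, so that $\alpha=2\sigma$ and $b=3\sigma$, and let $\eps^2Z\le1/100$. Then $\sigma/a^2\le0.02$ and $M/a\le0.02$, which gives $0<h+2b\le2.18\,a^2$. Eq.~(\ref{ray}) implies $-1<\cH^2-\cH'\le0.09$. Therefore, at all times,
\begin{equation}
0.98<c_T^2\le1.16,\qquad c_\phi^2\ge\frac19-\frac{8.48\times0.02}{3}>0.05 .
\end{equation}

\paragraph{Radiation and a positive cosmological constant.}
Adding $3\varrho\,n^{4/3}+\Lambda_0$ to the previous $U_0$ adds $\varrho+\Lambda_0r^4/3$ to $v$. Simple zeros persist under small changes, so (\ref{well}) still holds for small positive $\varrho$ and $\Lambda_0$. The cycles therefore survive the addition of radiation comoving with the medium and of a positive cosmological constant $\eps^4\Lambda_0$.

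\paragraph{The minimal action.}
For $\beta=\gamma=0$, choose any $0<r_-<r_+$ and
\begin{equation}
U_0=\frac{3\big[(r_++r_-)\,n^{1/3}-1\big]}{r_+r_-},\qquad
v=\frac{r^2(r-r_-)(r_+-r)}{r_+r_-}.
\end{equation}
This medium has $h>0$ and obeys the NEC. It combines $w=-1/3$, $w=-2/3$ and a negative cosmological constant, as in \cite{shu2}. By (\ref{turn}), a violation of the SEC cannot be avoided with this action.

\section{Range of the Couplings and Stability Analysis}

\subsection{Allowed couplings}

For small $\eps$, section 3.1 gives, uniformly in time,
\begin{equation}\label{limit}
\frac{\cA}{a^2},\ \frac{\cG}{a^2},\ c_T^2=1+O(\eps^2),\qquad
\frac{h}{a^2}=2+O(\eps^2),\qquad \frac{f}{a^2}=-\frac23+O(\eps^2).
\end{equation}
Also $b/a^2$ and $\sigma/a^2$ are $O(\eps^2)$, while $\cH$ and $h'/h$ are $O(\eps)$. In particular $N=2k^2a^2\,(1+O(\eps^2))$ uniformly in $\ell$, and $c_V^2$ and $c_L^2$ tend to $1$.

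If $b<0$, Eq.~(\ref{det}) shows that there is a ghost, and if $b=0$ the kinetic matrix degenerates. If $0<b\le2\sigma$, Eq.~(\ref{speeds}) gives $c_\phi^2<0$. If $b>2\sigma$, all kinetic terms and squared speeds are positive for small $\eps$. The condition $b>2\sigma$ is thus necessary and sufficient in this regime. In terms of the couplings it reads
\begin{equation}\label{range}
4\alpha\gamma>3\beta^2\quad(\beta,\gamma>0),\qquad\text{or}\qquad \alpha>0\quad(\beta=\gamma=0).
\end{equation}

\subsection{Stability over infinitely many cycles}

Positive sound speeds do not exclude Jeans instabilities or parametric resonance. To control these, we measure each physical mode by the vector
\begin{equation}\label{z}
z=\Big(\xi,\zeta,\frac{\xi'}{k},\frac{\zeta'}{k}\Big),\qquad
\Big(\zeta,\frac{\zeta'}{k}\Big),\qquad
\Big(\xi_i,\frac{J_i}{ka^2}\Big),\qquad
\Big(\chi,\frac{\chi'}{k}\Big),
\end{equation}
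for the scalar ($\ell\ge2$), scalar ($\ell=1$), vector and tensor sectors respectively. By the constraints, $\Phi$, $\Psi$, $\delta\phi$ and $V_i$ are bounded by a constant times $|z|$. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\it Let the couplings satisfy (\ref{range}), and let $U_0$ satisfy (\ref{well}). There are constants $\eps_0,c,C>0$ and a set $\mathcal R\subset\mathbb R$, with Lebesgue measure
\begin{equation}\label{meas}
\big|\mathcal R\cap[u,\infty)\big|\le Ce^{-cu}\qquad(u\ge1/\eps_0),
\end{equation}
such that for $0<\eps<\eps_0$ the periodic solution of section 3.1 has these properties.
\begin{enumerate}
\item[(i)] It has no ghost and no gradient instability at any time.
\item[(ii)] Every physical mode with $\ell\ge1$ obeys
\begin{equation}\label{bound}
|z(\eta)|\le C\,|z(\eta_0)|
\end{equation}
whenever $\eta$ and $\eta_0$ are at most $e^{c\ell/\eps}$ cycles apart.
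\item[(iii)] If $1/\eps\notin\mathcal R$, then (\ref{bound}) holds for all $\eta$, all $\eta_0$ and all $\ell\ge1$.
\end{enumerate}}
\medskip

Since $C$ does not depend on $\ell$, the bound can be summed over harmonics. It then controls every Sobolev norm of the perturbation with no loss of derivatives. Applied to the first example of section 4, the theorem gives stable cycles of any expansion ratio, with matter obeying all four energy conditions, for every set of couplings $\alpha,\beta,\gamma>0$ with $4\alpha\gamma>3\beta^2$.

Part (i) was shown in section 5.1. We prove the rest in five steps.

\paragraph{Step 1: the form of the equations.}
Put $x=1/k$ and $\nu=\eps x$. Each of the four systems can be written as
\begin{equation}\label{sys}
\nu\,\partial_\tau z=\mathsf A(\tau,\eps,x)\,z .
\end{equation}
The matrix $\mathsf A$ is real and $2\pi$-periodic in $\tau$. For $\ell\ge2$ it is smooth in $x\in[0,1/\sqrt8\,]$, and for $\ell=1$ we have the single value $x=1/\sqrt3$. By section 3.1 and (\ref{limit}), $\mathsf A$ extends holomorphically to $|{\rm Im}\,\tau|\le d_0$, $|\eps|\le d_0$, for some $d_0>0$ independent of $x$. It has three further properties.

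\begin{enumerate}
\item[(a)] $\mathsf A(-\tau)=-\mathsf R\mathsf A(\tau)\mathsf R$, where $\mathsf R$ reverses the sign of the velocity components of $z$. This holds because $a$ is even and $\cH$ is odd.

\item[(b)] At $\eps=0$, $\mathsf A$ is independent of $\tau$, and its eigenvalues are simple and purely imaginary. Indeed, (\ref{Psi}) and (\ref{Phi}) reduce to $\Psi=-\xi$ and $\Phi=3\xi$, so that
\begin{equation}
\xi''+k^2\xi=0,\qquad
\zeta''+k^2\Big[\frac13-\frac{2\sigma}{3b}(1-3x^2)\Big]\zeta=-\frac23k^2\xi .
\end{equation}
The bracket lies between $(b-2\sigma)/(3b)>0$ and $1/3$. The two frequencies are thus real, nonzero and distinct. The dipole, vector and tensor equations reduce to oscillators with squared frequencies $1$, $k^2+1$ and $k^2+4$.

\item[(c)] At $x=0$ the eigenvalues are purely imaginary for small real $\eps$. They are $\pm iT/(2\pi)$ times the speeds found in section 3.
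\end{enumerate}
Below, $C$ and $c$ denote positive constants independent of $\eps$ and $\ell$.

\paragraph{Step 2: instantaneous diagonalization.}
By (b), after decreasing $d_0$, the eigenvalues $\lambda_j(\tau,\eps,x)$ are periodic and uniformly separated. By (a), we can choose the eigenvectors $e_j(x)$ at $\eps=0$ so that $\mathsf R\bar e_j=e_j$. Let the columns of $\mathsf S_0$ be their images under the spectral projectors of $\mathsf A$. Then $z=\mathsf S_0w$ gives
\begin{equation}\label{DB}
\nu\,\partial_\tau w=(\mathsf D+\mathsf B)\,w,\qquad
\mathsf D={\rm diag}(\lambda_j),\qquad \mathsf B=-\nu\,\mathsf S_0^{-1}\partial_\tau\mathsf S_0 .
\end{equation}
For real arguments we have $\mathsf S_0(-\tau)=\mathsf R\,\overline{\mathsf S_0(\tau)}$, and hence
\begin{equation}\label{sym}
\mathsf D(-\tau)=-\overline{\mathsf D(\tau)},\qquad \mathsf B(-\tau)=-\overline{\mathsf B(\tau)} .
\end{equation}
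The smooth function ${\rm Re}\,\lambda_j$ vanishes at $\eps=0$ and at $x=0$, so it is $O(\eps x)=O(\nu)$. For $\ell=1$, where $x$ is fixed, this follows from (b) alone.

\paragraph{Step 3: an exponentially small remainder.}
We use the iteration of Neishtadt \cite{nei}. Fix $x$ and a large integer $u_0$, and put $\nu_0=x/u_0$. Let $\eps$ range over the complex disc $|\eps-1/u_0|\le1/(2u_0)$. Norms are suprema over this disc and over a strip in $\tau$. Initially $\|\mathsf B\|\le C\nu_0$.

Let $\mathsf B_d$ be the diagonal part of $\mathsf B$. Define $\mathsf Y_{ij}=\mathsf B_{ij}/(\mathsf D_{jj}-\mathsf D_{ii})$ for $i\ne j$, and $\mathsf Y_{ii}=0$. The substitution $w\to(1+\mathsf Y)w$ preserves the form (\ref{DB}), with
\begin{equation}
\mathsf D_+=\mathsf D+\mathsf B_d,\qquad
\mathsf B_+=(1+\mathsf Y)^{-1}\big(\mathsf B\mathsf Y-\mathsf Y\mathsf B_d-\nu\,\partial_\tau\mathsf Y\big).
\end{equation}
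It also preserves (\ref{sym}), because $\mathsf Y(-\tau)=\overline{\mathsf Y(\tau)}$. On a strip narrower by $d$, Cauchy's estimate gives
\begin{equation}
\|\mathsf B_+\|\le C_1\big(\|\mathsf B\|+\nu_0/d\big)\|\mathsf B\| .
\end{equation}
With $d=4C_1\nu_0$ and $u_0$ large, each step at least halves $\|\mathsf B\|$. The accumulated changes of $\mathsf D$ and of the transformation are then $O(\nu_0)$. The diagonal entries stay separated, so the same $C_1$ serves at every step.

After $\lfloor d_0/(2d)\rfloor$ steps we have a periodic change of variables $z=\mathsf Sw$, with $\|\mathsf S^{\pm1}\|\le C$, for which
\begin{equation}\label{final}
\mathsf D={\rm diag}(\lambda_j)+O(\nu_0),\qquad \|\mathsf B\|\le C\nu_0\,\vartheta^2,\qquad \vartheta\equiv e^{-c/\nu_0}.
\end{equation}

\paragraph{Step 4: the monodromy.}
Now take $\eps$ real, with $u=1/\eps\in[u_0,u_0+1]$. Since ${\rm Re}\,\mathsf D=O(\nu)$, the evolution generated by $\mathsf D/\nu$ is uniformly bounded over one period, in both directions. By (\ref{sym}), ${\rm Re}\,\mathsf D$ is odd in $\tau$, so the phases
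\begin{equation}
\theta_j=\frac{1}{i\nu}\int_0^{2\pi}\mathsf D_{jj}\,d\tau
\end{equation}
are real. Duhamel's formula shows that the full evolution is also bounded over one period, and that the monodromy matrix of $w$ is
\begin{equation}\label{mono}
\mathsf M={\rm diag}(e^{i\theta_j})+O(\vartheta^2).
\end{equation}
Hence $\|\mathsf M^{\pm1}\|\le1+C\vartheta^2$, and $\|\mathsf M^m\|\le C$ for $|m|\le\vartheta^{-2}=e^{2cku_0}$. This proves (ii).

Suppose in addition that
\begin{equation}\label{nonres}
{\rm dist}(\theta_i-\theta_j,\,2\pi\mathbb Z)\ge\vartheta\qquad\text{for all } i\ne j .
\end{equation}
The error in (\ref{mono}) is then much smaller than the gaps between the diagonal entries. So $\mathsf M$ has one eigenvalue within $O(\vartheta^2)$ of each $e^{i\theta_j}$, and these eigenvalues have distinct arguments. Its matrix of eigenvectors is $1+O(\vartheta)$.

The monodromy of $z$ is similar to $\mathsf M$. It is real, and by (a) it is conjugate to its inverse. The spectrum is therefore invariant under $\lambda\to1/\bar\lambda$. This map preserves the argument, so it must fix each eigenvalue. All eigenvalues thus lie exactly on the unit circle, and $\|\mathsf M^m\|\le2$ for every integer $m$. This gives (\ref{bound}) for all times.

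\paragraph{Step 5: the resonant set.}
Write $\theta_i-\theta_j=u\,F(\eps)/x$. By (\ref{final}) and (b), $F$ is holomorphic on the disc of Step 3 and equals $F_0+O(1/u_0)$ there. Here $F_0$ is independent of $\eps$, and $c\le|F_0|\le C$. Cauchy's estimate gives $\eps\,dF/d\eps=O(1/u_0)$ for $u\in[u_0,u_0+1]$. Therefore
\begin{equation}
\frac cx\le\Big|\frac{d(\theta_i-\theta_j)}{du}\Big|=\frac1x\Big|F-\eps\frac{dF}{d\eps}\Big|\le\frac Cx .
\end{equation}
On this unit interval, $\theta_i-\theta_j$ is monotonic and comes close to at most $C/x$ multiples of $2\pi$. Each of them excludes a set of values of $u$ of length at most $Cx\vartheta$. So (\ref{nonres}) fails on a set of measure at most $C\vartheta=Ce^{-cku_0}$.

The equations depend only on the sector and on $\ell$, so the degeneracy of the harmonics plays no role. Let $\mathcal R$ be the union of the excluded sets over all sectors, all $\ell$ and all large $u_0$. Since $k\ge\ell$,
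\begin{equation}
\big|\mathcal R\cap[u,\infty)\big|\le C\sum_{u_0\ge\lfloor u\rfloor}\ \sum_{\ell\ge1}e^{-c\ell u_0}\le C'e^{-cu}.
\end{equation}
This proves (\ref{meas}) and (iii), and completes the proof.

\section{Conclusions}

We have shown that 4D-GB gravity admits cosmological time crystals with smooth bounces and an arbitrary expansion ratio. When the conformal couplings are included, the matter can obey all four standard energy conditions, and no negative cosmological constant is required. The scalar field lowers the effective radiation density enough to produce the bounce. The Gauss-Bonnet term, acting through the curvature of $S^3$, makes the kinetic energy of that field positive. In the slowly oscillating regime, the solutions are free of ghosts and gradient instabilities exactly when $4\alpha\gamma>3\beta^2$.

We have also proved linear stability for the complete system. All modes with $\ell\ge1$ are bounded for all time outside an exponentially small set of parameters, and for exponentially many cycles on that set. The same theorem covers the minimal action of \cite{ksl}, with positive coupling and NEC-obeying matter.

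The result has definite limits. It concerns closed universes, and does not address the stability of the flat wall-bounces. The matter must be a single elastic medium with $\mu$ close to $1$, and we make no claim about other backgrounds of the theory. The tensor speed exceeds that of light by $O(\eps^4)$ while the Hubble rate is increasing. Finally, the analysis is classical, and it is linear outside the homogeneous isotropic sector. Whether these cycles survive nonlinear mode coupling and quantum tunneling remains open.

\begin{thebibliography}{99}

\bibitem{wil} A.~Shapere and F.~Wilczek, Phys. Rev. Lett. {\bf 109}, 160402 (2012); F.~Wilczek, Phys. Rev. Lett. {\bf 109}, 160401 (2012).

\bibitem{bhw} J.~S.~Bains, M.~P.~Hertzberg and F.~Wilczek, JCAP {\bf 05}, 011 (2017), arXiv:1512.02304.

\bibitem{em} D.~A.~Easson and T.~Manton, ``Stable cosmic time crystals,'' arXiv:1802.03693.

\bibitem{cubic} X.-H.~Feng, H.~Huang, S.-L.~Li, H.~L\"u and H.~Wei, ``Cosmological time crystals from Einstein-cubic gravities,'' arXiv:1807.01720.

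\bibitem{ksl} H.~Khodabakhshi, F.~Shojai and H.~L\"u, ``Cosmological time crystals from Gauss-Bonnet gravity in four dimensions,'' arXiv:2311.15272.

\bibitem{gl} D.~Glavan and C.~Lin, Phys. Rev. Lett. {\bf 124}, 081301 (2020).

\bibitem{lp} H.~L\"u and Y.~Pang, Phys. Lett. B {\bf 809}, 135717 (2020); T.~Kobayashi, JCAP {\bf 07}, 013 (2020); P.~G.~S.~Fernandes, P.~Carrilho, T.~Clifton and D.~J.~Mulryne, arXiv:2004.08362; R.~A.~Hennigar, D.~Kubiz\v n\'ak, R.~B.~Mann and C.~Pollack, arXiv:2004.09472.

\bibitem{kob} T.~Kobayashi, Phys. Rev. D {\bf 94}, 043511 (2016), arXiv:1606.05831.

\bibitem{ak} S.~Akama and T.~Kobayashi, ``General theory of cosmological perturbations in open and closed universes from the Horndeski action,'' arXiv:1810.01863.

\bibitem{be} N.~L.~Burwig and D.~A.~Easson, ``Affine ANEC selects the closed FRW branch for geodesically complete cosmology,'' arXiv:2605.18965.

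\bibitem{shu1} P.~W.~Graham, B.~Horn, S.~Kachru, S.~Rajendran and G.~Torroba, ``A simple harmonic universe,'' arXiv:1109.0282.

\bibitem{shu2} P.~W.~Graham, B.~Horn, S.~Rajendran and G.~Torroba, ``Exploring eternal stability with the simple harmonic universe,'' arXiv:1405.0282.

\bibitem{conf} J.~D.~Bekenstein, Phys. Rev. D {\bf 11}, 2072 (1975); B.~Boisseau, H.~Giacomini, D.~Polarski and A.~A.~Starobinsky, arXiv:1504.07927.

\bibitem{bt} J.~D.~Barrow and C.~G.~Tsagas, ``On the stability of static ghost cosmologies,'' arXiv:0904.1340.

\bibitem{fer} P.~G.~S.~Fernandes, ``Gravity with a generalized conformal scalar field: theory and solutions,'' arXiv:2105.04687.

\bibitem{gst} M.~G\"urses, T.~\c C.~\c Si\c sman and B.~Tekin, Eur. Phys. J. C {\bf 80}, 647 (2020); A.~Coll\'eaux, ``Dimensional aspects of Lovelock-Lanczos gravity,'' arXiv:2010.14174.

\bibitem{ks} J.~Kehayias and R.~J.~Scherrer, ``Oscillating and static universes from a single barotropic fluid,'' arXiv:1509.08915.

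\bibitem{bs} M.~Bucher and D.~N.~Spergel, Phys. Rev. D {\bf 60}, 043505 (1999).

\bibitem{tex} R.~L.~Davis, Phys. Rev. D {\bf 35}, 3705 (1987); X.~Chen, M.~Hindmarsh, M.~Kamionkowski and A.~R.~Liddle, ``On the instability of the one-texture universe,'' arXiv:astro-ph/9702006.

\bibitem{zan} C.~M.~A.~Zanoletti, B.~R.~Hull, C.~D.~Leonard and R.~B.~Mann, ``Cosmological constraints on 4-dimensional Einstein-Gauss-Bonnet gravity,'' arXiv:2310.19871.

\bibitem{kodama} H.~Kodama and M.~Sasaki, Prog. Theor. Phys. Suppl. {\bf 78}, 1 (1984).

\bibitem{nei} A.~I.~Neishtadt, J. Appl. Math. Mech. {\bf 48}, 133 (1984).

\end{thebibliography}

\end{document}
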